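\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{times}
\usepackage{indentfirst}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On a random walk with positive drift stopped at an\\
intermediate regularly varying time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let a random walk with drift $a\in(0,\infty)$ be stopped at a time $\tau$ which is
intermediate regularly varying and independent of the future. Foss and Korshunov proved
that, under a mild condition on the jumps, the stopped sum and the stopped maximum both
have tails equivalent to $\P\{\tau>x/a\}$. We give a short proof of their theorem in its
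full generality. The upper and lower bounds come from one inequality, obtained by
restarting the walk once, and the only limit theorem used is the strong law of large
numbers. The same method yields their theorem for an arbitrarily dependent $\tau$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S_0=0$, $S_n=\xi_1+\ldots+\xi_n$, be a random walk whose jumps are independent copies
of an integrable random variable $\xi$ with $a:=\E\xi>0$, and put
$M_n:=\max(S_0,\ldots,S_n)$. Let $\tau$ be a random variable with values in
$\{0,1,2,\ldots\}$. Throughout, $G$ is its distribution and $\overline G(x):=\P\{\tau>x\}$.

If $\tau$ is sufficiently heavy-tailed compared with $\xi$, then $S_\tau$ and $M_\tau$
should be large mainly because the walk has run for a long time at its usual speed $a$.
This suggests that
\begin{eqnarray}\label{asy}
\P\{M_\tau>x\}\ \sim\ \P\{S_\tau>x\} &\sim& \overline G(x/a)
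\quad\mbox{as }x\to\infty,
\end{eqnarray}
where $\sim$ means that the ratio of the two sides tends to $1$.

For $\tau$ independent of the walk, results of this kind on $S_\tau$ go back to Stam
\cite{Stam}, and the general question was raised by Schmidli \cite{Schmidli}; see also
Denisov et al.\ \cite{DFK}. Robert and Segers \cite{RS} treated intermediate regularly
varying $\tau$, with and without independence, for $\xi\ge0$ having a finite moment of
some order $r>1$. Ale\v skevi\v cien\.e et al.\ \cite{ALS} treated an independent $\tau$
with finite mean, again for $\xi\ge0$.

Recently, Foss and Korshunov \cite{FK} proved \eqref{asy} for jumps of both signs, with no
higher moment assumption, and for all times $\tau$ of the following kind, which
originates with Kolmogorov and Prokhorov \cite{KP}.

\begin{definition}\label{def:future}
The time $\tau$ is {\it independent of the future} if, for every $n\ge1$, the vector
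$(\xi_1,\ldots,\xi_n,\I\{\tau\le n\})$ is independent of the sequence
$(\xi_{n+1},\xi_{n+2},\ldots)$.
\end{definition}

Stopping times have this property, and so do times independent of the walk.
The relevant class of distributions is due to Cline \cite{Cline}.

\begin{definition}\label{def:irv}
The distribution $G$ is {\it intermediate regularly varying} if $\overline G(x)>0$ for
all $x$ and
\begin{eqnarray}\label{irv}
\lim_{\varepsilon\downarrow0}\limsup_{x\to\infty}
\frac{\overline G((1-\varepsilon)x)}{\overline G(x)} &=& 1.
\end{eqnarray}
\end{definition}

The upper limit in \eqref{irv} is then finite for some $\varepsilon>0$. By iteration and
monotonicity, $G$ is therefore dominated varying: for every fixed $\gamma>0$,
\begin{eqnarray}\label{dom}
\overline G(\gamma x) &=& O(\overline G(x))\quad\mbox{as }x\to\infty.
\end{eqnarray}

Our purpose is to give a short and elementary proof of the result of \cite{FK}.
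Let $D$ be the largest amount by which the walk leaves the cone
$|S_n-an|\le\varepsilon n$ up to time $\tau$. Both halves of \eqref{asy} follow once
$\P\{D>x\}=o(\overline G(x))$. We do not estimate this tail directly, but compare it with
itself at a lower level:
\begin{eqnarray*}
\P\{D>4x\} &\le& o(1)\P\{D>x\}+o(\overline G(x)).
\end{eqnarray*}
By \eqref{dom}, the change of level costs only a bounded factor, and the factor $o(1)$
beats it however slowly it tends to zero. So no rate of convergence in the law of large
numbers is required.

The device behind this inequality is classical. Restarting a sum at a first passage time,
with the overshoot controlled by the largest jump, is the argument of Kahane \cite{Kahane}
and Hoffmann-J\o rgensen \cite{HJ}. Comparing a tail with a small multiple of itself is
the good-$\lambda$ method of Burkholder and Gundy \cite{BG,B}. Close in spirit is the work
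of Kindermann \cite{Kind}, who compared, up to constant factors, the tail of the maximal
function of a stopped Brownian motion or random walk with a dominated varying tail of
$\tau^{1/2}$. Exact asymptotics for the stopped maximum of a walk with negative drift and
strong subexponential jumps, a one-sided analogue of $D$, were found by Foss et al.\
\cite{FKP}. None of these results is invoked below. Both theorems below are due to Foss
and Korshunov, and our contribution is only their proofs.

Section \ref{sec:future} contains the proof of the main theorem. In Section \ref{sec:arb},
which is not needed for it, we apply the same method under arbitrary dependence.
Section \ref{sec:rec} contains the elementary iteration used in both proofs.

\section{The case where $\tau$ is independent of the future}
\label{sec:future}

The next statement is Theorem 3 of \cite{FK}. The proof given there, the only one we know
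of in this generality, treats the two bounds separately. The upper bound uses a
decomposition over ladder epochs with geometrically weighted levels. The lower bound uses
a second decomposition into cycles and a tail estimate for the cycle length. That estimate
rests in turn on a fluctuation identity, local subexponentiality, uniform asymptotics for
maxima of strong subexponential walks, and the existence of integrable regularly varying
majorants. The proof below needs none of these, nor a large deviation inequality such as
the one on which \cite{RS} relies.

\begin{theorem}\label{thm:main}
Let $a=\E\xi\in(0,\infty)$, let $\tau$ be independent of the future, and let $G$ be
intermediate regularly varying. If
\begin{eqnarray}\label{cond}
\E(\tau\wedge x)\,\P\{|\xi|>x\} &=& o(\overline G(x))\quad\mbox{as }x\to\infty,
\end{eqnarray}
then \eqref{asy} holds.
\end{theorem}

The mean of $\tau$ may be infinite. Condition \eqref{cond} is used just once, to discard
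jumps larger than $x$ in absolute value up to time $\tau\wedge x$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\varepsilon<\min(a,1)$ and put
\begin{gather*}
Y_n\ :=\ |S_n-an|-\varepsilon n,\qquad D\ :=\ \max_{0\le n\le\tau}Y_n,\\
W_n\ :=\ \sup_{k\ge0}\bigl(|S_{n+k}-S_n-ak|-\varepsilon k\bigr).
\end{gather*}
The variable $W_n$ is a function of $\xi_{n+1},\xi_{n+2},\ldots$ and is distributed as
$W_0$, which is a.s.\ finite by the strong law of large numbers. By the triangle
inequality,
\begin{eqnarray}\label{triangle}
Y_n\ \le\ Y_{n-1}+|\xi_n|+a &\mbox{and}& Y_{n+k}\ \le\ Y_n+W_n.
\end{eqnarray}

For $x\ge\max(a,1)$, let $\nu$ be the first $n\ge1$ such that $Y_n>x$ or
$n=\lfloor x\rfloor$, and let $B$ be the event that $|\xi_n|>x$ for some
$1\le n\le\tau\wedge x$. Suppose that $B$ does not occur. For $1\le n\le\tau\wedge\nu$ we
have $Y_{n-1}\le x$ and $|\xi_n|\le x$, so $Y_n\le3x$ by \eqref{triangle}. If also
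$D>4x$, then necessarily $\tau>\nu$ and, by \eqref{triangle} again, $W_\nu>x$. Thus
\begin{eqnarray}\label{split}
\P\{D>4x\} &\le& \P(B)+\P\{\tau>\nu,\ W_\nu>x\}.
\end{eqnarray}

For $n\ge2$, the event $\{\tau\ge n\}=\{\tau>n-1\}$ is independent of $\xi_n$ by
Definition \ref{def:future}. Hence
\begin{eqnarray*}
\P(B) &\le& \P\{|\xi_1|>x\}+\sum_{2\le n\le x}\P\{\tau\ge n\}\P\{|\xi_n|>x\}\\
&\le& (1+\E(\tau\wedge x))\P\{|\xi|>x\}\ =\ o(\overline G(x)),
\end{eqnarray*}
by \eqref{cond} and because $\E(\tau\wedge x)\ge\overline G(0)>0$.

Likewise, the event $\{\nu=n,\ \tau>n\}$ is determined by $\xi_1,\ldots,\xi_n$ and
$\I\{\tau\le n\}$, so it is independent of $W_n$. Summing over $n$ gives
\begin{eqnarray*}
\P\{\tau>\nu,\ W_\nu>x\} &=& \P\{W_0>x\}\P\{\tau>\nu\}.
\end{eqnarray*}
On the event $\{\tau>\nu\}$, either $Y_\nu>x$, and then $D>x$, or
$\nu=\lfloor x\rfloor$, and then $\tau>x$. So \eqref{split} yields
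\begin{eqnarray}\label{key}
\P\{D>4x\} &\le& \P\{W_0>x\}\bigl(\P\{D>x\}+\overline G(x)\bigr)+o(\overline G(x)).
\end{eqnarray}
Since $\P\{W_0>x\}\to0$, iteration of \eqref{key} (Lemma \ref{l:rec} below, with $b=4$)
shows that $\P\{D>x\}=o(\overline G(x))$.

Finally, by the definition of $D$,
$$
(a-\varepsilon)\tau-D\ \le\ S_\tau\ \le\ M_\tau\ \le\ (a+\varepsilon)\tau+D,
$$
and therefore
\begin{eqnarray}
\P\{M_\tau>x\} &\le&
\overline G\Bigl(\frac{1-\varepsilon}{a+\varepsilon}\,x\Bigr)+\P\{D>\varepsilon x\},
\nonumber\\
\P\{S_\tau>x\} &\ge&
\overline G\Bigl(\frac{1+\varepsilon}{a-\varepsilon}\,x\Bigr)-\P\{D>\varepsilon x\}.
\label{lower}
\end{eqnarray}
Here $\P\{D>\varepsilon x\}=o(\overline G(x/a))$ by \eqref{dom}. Divide by
$\overline G(x/a)$, let $x\to\infty$, and then let $\varepsilon\downarrow0$. By
\eqref{irv}, both bounds tend to $1$. As $S_\tau\le M_\tau$, this proves \eqref{asy}.
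\end{proof}

\section{The case of arbitrary dependence}
\label{sec:arb}

The second result of Foss and Korshunov on $S_\tau$ and $M_\tau$
\cite[Theorem 4]{FK} assumes nothing about the joint distribution of $\tau$ and the jumps.
It can also be obtained by a restart followed by Lemma \ref{l:rec}, without the theory of
subexponential distributions.

\begin{theorem}\label{thm:arb}
Let $a=\E\xi\in(0,\infty)$ and let $G$ be intermediate regularly varying.
The following hold as $x\to\infty$.
\begin{itemize}
\item[\rm(i)] If $x\P\{\xi>x\}=o(\overline G(x))$, then
$\P\{M_\tau>x\}\le(1+o(1))\overline G(x/a)$.
\item[\rm(ii)] If $\int_x^\infty\P\{\xi<-y\}dy=o(\overline G(x))$, then
$\P\{S_\tau>x\}\ge(1+o(1))\overline G(x/a)$.
\end{itemize}
In particular, the two conditions together imply \eqref{asy}.
\end{theorem}

For (ii) we use one textbook fact \cite[Section VI.10]{Feller}: a random walk $T_n$ with
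finite non-zero drift is transient, and so there is a $c<\infty$ such that, for every
bounded interval $I$ of length $|I|$,
\begin{eqnarray}\label{renewal}
\sum_{n=0}^\infty\P\{T_n\in I\} &\le& c(1+|I|).
\end{eqnarray}

\begin{proof}[Proof of Theorem \ref{thm:arb}]
Fix $0<\varepsilon<\min(a,1)$.

(i) For $x>0$, write $m=\lceil x\rceil$ and
\begin{gather*}
N_n\ =\ N_n(x)\ :=\ \max_{0\le k\le m}(S_{n+k}-S_n-ak),\\
u(x)\ :=\ \P\{N_0(x)>3\varepsilon x\},\qquad q(x)\ :=\ \P\{N_0(x)>\varepsilon x\}.
\end{gather*}
The strong law of large numbers gives $q(x)\to0$. We have $N_0(2x)\le N_0(x)+N_m(x)$,
where the summands are independent and identically distributed. If their sum exceeds
$6\varepsilon x$, then either one of them exceeds $5\varepsilon x$, or one exceeds
$3\varepsilon x$ and the other exceeds $\varepsilon x$. Hence
\begin{eqnarray*}
u(2x) &\le& 2\P\{N_0>5\varepsilon x\}+2u(x)q(x).
\end{eqnarray*}
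Let $\nu:=\inf\{n:S_n-an>3\varepsilon x\}$, so that $\P\{\nu\le m\}=u(x)$.
If $N_0>5\varepsilon x$ and $\xi_n\le\varepsilon x$ for all $n\le m$, then $\nu\le m$ and
$S_\nu-a\nu\le4\varepsilon x$, which forces $N_\nu>\varepsilon x$. As $\{\nu=n\}$ is
independent of $N_n$,
\begin{eqnarray*}
\P\{N_0>5\varepsilon x\} &\le& m\P\{\xi>\varepsilon x\}+u(x)q(x).
\end{eqnarray*}
By the condition in (i) and \eqref{dom}, we arrive at
$u(2x)\le4q(x)u(x)+o(\overline G(x))$, and Lemma \ref{l:rec} gives
$u(x)=o(\overline G(x))$. On the event $\{\tau\le x\}$ we have $M_\tau\le ax+N_0(x)$, so
\begin{eqnarray*}
\P\{M_\tau>(a+3\varepsilon)x\} &\le& \overline G(x)+u(x)\ =\ (1+o(1))\overline G(x).
\end{eqnarray*}
Since $\varepsilon$ is arbitrarily small, (i) follows from \eqref{irv}.

(ii) The random walk $T_n:=(a-\varepsilon)n-S_n$ has jumps $\eta_n:=a-\varepsilon-\xi_n$
with mean $-\varepsilon$, so $V:=\sup_{n\ge0}T_n$ is a.s.\ finite. Let $x\ge\max(4a,1)$ and
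$\nu:=\inf\{n:T_n>x\}$. If $V>3x$, then $\nu<\infty$, and either $T_\nu>2x$ or
$\sup_k(T_{\nu+k}-T_\nu)>x$. Hence
\begin{eqnarray*}
\P\{V>3x\} &\le& \P\{\nu<\infty,\ T_\nu>2x\}+\P\{V>x\}^2.
\end{eqnarray*}
Since $\eta_{n+1}$ is independent of $T_n$, \eqref{renewal} shows that the first term on
the right is at most
\begin{eqnarray*}
\sum_{n=0}^\infty\P\{2x-\eta_{n+1}<T_n\le x\} &\le& c\,\E\{1+\eta_1-x;\ \eta_1>x\}\\
&\le& c\,\E\{\eta_1;\ \eta_1>x\}.
\end{eqnarray*}
If $\eta_1>x$, then $-\xi_1-x/4\ge\eta_1-x/2\ge\eta_1/2$. Therefore, by the condition in
(ii) and \eqref{dom},
$$
\E\{\eta_1;\ \eta_1>x\}\ \le\ 2\E(-\xi-x/4)^+
\ =\ 2\int_{x/4}^\infty\P\{\xi<-y\}dy\ =\ o(\overline G(x)).
$$
Lemma \ref{l:rec} now gives $\P\{V>x\}=o(\overline G(x))$. Since
$S_\tau\ge(a-\varepsilon)\tau-V$, the bound \eqref{lower} holds with $V$ in place of $D$,
and (ii) follows from \eqref{irv} and \eqref{dom} as before.
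\end{proof}

\section{A tail bound from a recursive inequality}
\label{sec:rec}

It remains to carry out the iteration. It uses no property of $G$ other than the
positivity of its tail and \eqref{dom}.

\begin{lemma}\label{l:rec}
Let $G$ be intermediate regularly varying and let $b>1$. If a function
$u:(0,\infty)\to[0,1]$ satisfies
\begin{eqnarray*}
u(bx) &\le& o(1)u(x)+o(\overline G(x))\quad\mbox{as }x\to\infty,
\end{eqnarray*}
then $u(x)=o(\overline G(x))$.
\end{lemma}

\begin{proof}
Put $r(x):=u(x)/\overline G(x)$ and fix $\delta>0$. Since
$\overline G(x)=O(\overline G(bx))$ by \eqref{dom}, there is an $x_0>0$ such that
$r(bx)\le r(x)/2+\delta$ for all $x\ge x_0$. By induction on $k$,
\begin{eqnarray*}
r(b^kx) &\le& 2^{-k}/\overline G(bx_0)+2\delta
\quad\mbox{for all }x\in[x_0,bx_0]\mbox{ and }k\ge0.
\end{eqnarray*}
Hence $\limsup_{x\to\infty}r(x)\le2\delta$, and $\delta$ is arbitrary.
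\end{proof}

\end{document}
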